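# Extending delta-convex mappings in arbitrary normed spaces, with sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veselý and Zajíček characterized the delta-convex mappings that extend from a convex set with nonempty interior, assuming that the ambient space has an equivalent norm with modulus of convexity of power type 2. They asked whether this assumption can be omitted. We show that it can. More generally, for convex subsets of a Banach space with nonempty relative interior, their criterion is valid exactly when the closed affine hull is complemented. If $rB_X\subset C\subset RB_X$, we obtain a linear extension operator of norm at most $1+6R/r$, and the order $R/r$ is optimal even in Hilbert space. Finally, a Banach space permits extension of Lipschitz data from all its compact convex subsets if and only if it is finite-dimensional.

## 1. Known and new results

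All spaces are real, and $B_X$ is the closed unit ball of $X$. Let $C$ be a convex subset of a normed space $X$, and let $F$ be a continuous mapping from $C$ into a normed space $Y$. A continuous function $f:C\to\mathbb R$ *controls* $F$ if $y^*\circ F+f$ is convex for every $y^*\in B_{Y^*}$. Equivalently, for $x_0,x_1\in C$, $t\in[0,1]$ and $x_t=(1-t)x_0+tx_1$,

$$\|(1-t)F(x_0)+tF(x_1)-F(x_t)\|\le(1-t)f(x_0)+tf(x_1)-f(x_t).\tag{1}$$

If such an $f$ exists, $F$ is *delta-convex*, or *d.c.* [VZ1]. For $Y=\mathbb R$, this means that $F$ is a difference of two continuous convex functions. Put

$$[F]_C=\inf\{L:\ F|_C\text{ is $L$-Lipschitz and has an $L$-Lipschitz control function}\}\in[0,\infty].$$

An *exhaustion* of an open convex set $A$ is a nondecreasing sequence of nonempty open convex sets with union $A$.

### Previous results

Veselý and Zajíček [VZ3, Theorem 2.3] proved the equivalence in Theorem A(a) below under two additional assumptions:

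- $C$ has nonempty interior in $X$;
- $X$ has an equivalent norm with modulus of convexity of power type 2.

The second assumption holds in $L_p$ for $1<p\le2$. It excludes infinite-dimensional $L_p$ for $p>2$ and every nonreflexive Banach space. Whether it can be omitted, or even essentially weakened, is left open in [VZ3, Remark 2.4(a)].

The same paper treats three further cases: finite-dimensional closed $C$ (Corollary 2.7), finite-dimensional $Y$ with $[F]_C<\infty$ (Observation 2.1), and convex functions on closed subspaces (Theorem 4.1). To my knowledge these remain the best general extension results for d.c. mappings. The later extension results I know concern convex or quasiconvex functions; see, for example, [DV].

### New results

Write $C^\circ$ for the interior of $C$ relative to its closed affine hull.

**Theorem A.** *Let $X$ be a normed space and let $C\subset A\subset X$ be convex, with $A$ open and $C^\circ\ne\emptyset$. Let $x_0+E$ be the closed affine hull of $C$, where $E$ is a linear subspace.*

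*(a) Suppose that $E$ is the range of a bounded linear projection on $X$. This holds, in particular, whenever $\operatorname{int}C\neq\emptyset$. Let $Y$ be a normed space, and assume that $C$ is closed or $Y$ is complete. For a continuous $F:C\to Y$, the following are equivalent.*

- *(i) $F$ has a d.c. extension $A\to Y$.*
- *(ii) $F$ has a control function that extends to a continuous convex function on $A$.*
- *(iii) For some exhaustion $(D_n)$ of $A$, each $F|_{C^\circ\cap D_n}$ has a Lipschitz control function.*

*(b) If $X$ is a Banach space and $E$ is not complemented, then the mapping $F:C\to E$, $F(x)=x-x_0$, satisfies (ii) and (iii) but not (i).*

Part (a) answers the question of Veselý and Zajíček. The construction also gives a bound of optimal order.

**Theorem B.** *Let $0<r\le R$.*

*(a) Let $X,Y$ be normed spaces and let $C$ be closed and convex, with $rB_X\subset C\subset RB_X$. There is a linear extension operator $F\mapsto\widehat F$, acting on mappings $C\to Y$, such that*
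$$[\widehat F]_X\le(1+6R/r)\,[F]_C .$$

*(b) Let $X$ be an infinite-dimensional Banach space of nontrivial type, for example a Hilbert space or an $L_p$ space with $1<p<\infty$. There are a set $C$ as in (a), a Banach space $Y$, and $F:C\to Y$ with $[F]_C\le1$, such that every extension $\widehat F:X\to Y$ satisfies*
$$[\widehat F]_X\ge c_X\,R/r .$$
*Here $c_X>0$ depends only on $X$.*

The next theorem shows that the interior assumption cannot simply be dropped in any infinite-dimensional Banach space. This includes Hilbert space, where every closed subspace is complemented and every nonempty closed convex set is a $1$-Lipschitz retract.

**Theorem C.** *Let $X$ be a Banach space.*

*(a) If $\dim X=n<\infty$, then for every nonempty closed convex $C\subset X$ and every normed $Y$ there is a linear extension operator with $[\widehat F]_X\le39n\,[F]_C$.*

*(b) If $\dim X=\infty$, there are a compact convex set $K\ni0$, a Banach space $Y$, and $F:K\to Y$ with $[F]_K<\infty$, such that no $Y$-valued d.c. mapping on an open ball $U$ centred at $0$ agrees with $F$ on $K\cap U$.*

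For finite-dimensional targets, no assumption on $C$ is needed.

**Theorem D.** *Let $C\subset A$ be nonempty convex subsets of a normed space, with $A$ open, and let $\dim Y<\infty$. A mapping $F:C\to Y$ has a d.c. extension to $A$ if and only if there is an exhaustion $(D_n)$ of $A$ with $[F]_{C\cap D_n}<\infty$ for all $n$.*

The proof in [VZ3] uses the extension $F(x/m(x))$, where $m$ is the maximum of $1$ and the Minkowski functional of $C$. The renorming is needed there to show that $x\mapsto x/m(x)$ is d.c. We use $m(x)F(x/m(x))$ instead, which avoids that step. The lower bounds come from a probabilistic argument in Section 5.

## 2. Tools

We use the following facts from [VZ2], valid in all normed spaces. The first rests on a construction of Hartman [H]. Numbering in [VZ2] and [VZ3] follows the arXiv versions.

- **(F1)** A mapping $G$ on a nonempty open convex set $A$ is d.c. if and only if $[G]_{D_n}<\infty$ for all members of some exhaustion $(D_n)$ of $A$ (Proposition 2.4).
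- **(F2)** A d.c. mapping on a bounded open convex set that has a Lipschitz control function is Lipschitz (Proposition 1.4).
- **(F3)** Let $P$ and $G$ be d.c. mappings on convex sets, with $G\circ P$ defined. If $p$ controls $P$, $g$ controls $G$, and $G,g$ are $L$-Lipschitz, then $g\circ P+2Lp$ controls $G\circ P$ (Proposition 1.3).
- **(F4)** An $L$-Lipschitz convex function on a convex set has an $L$-Lipschitz convex extension to the whole space (Fact 1.6).
- **(F5)** The members of an exhaustion can be shrunk to give an exhaustion by bounded sets with $D_n+\varepsilon_nB_X\subset D_{n+1}$ for some $\varepsilon_n>0$ (Lemma 2.3).

We also use the following immediate observation.

- **(F6)** Let $m$ be a convex function. If $v(x,t)$ is convex on $\{(x,t):t\ge m(x)\}$ and nondecreasing in $t$, then $x\mapsto v(x,m(x))$ is convex.

## 3. Constructing extensions

The *perspective* $(z,t)\mapsto tu(z/t)$, $t>0$, of a convex function $u$ is jointly convex. This classical fact (see [Co]) underlies the next lemma.

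**Lemma 1.** *Let $K\subset RB_X$ be convex with $0\in K$, and let $F:K\to Y$ satisfy $F(0)=0$ and $[F]_K<\infty$. Let $\pi:X\to X$ be bounded and linear, let $D\subset X$ be convex, and let $m:D\to(0,\infty)$ be convex and $\ell$-Lipschitz. Suppose that $\pi x/m(x)\in K$ for all $x\in D$. Then*
$$\widehat F(x)=m(x)\,F\big(\pi x/m(x)\big)$$
*satisfies $[\widehat F]_D\le(\|\pi\|+6R\ell)\,[F]_K$.*

*Proof.* The cone $\Gamma=\{(z,t):t>0,\ z/t\in K\}$ is convex. Since $0\in K$, it is stable under increasing $t$. For a mapping $H$ on $K$, put
$$\widetilde H(z,t)=tH(z/t),\qquad \widehat H(x)=\widetilde H(\pi x,m(x)).$$

Suppose that $H$ is $M$-Lipschitz and $H(0)=0$. Then $\widetilde H$ is $M$-Lipschitz in $z$. For $(z,s)\in\Gamma$ and $t\ge s$,

$$\begin{aligned}\|\widetilde H(z,t)-\widetilde H(z,s)\|&\le(t-s)\|H(z/t)\|+s\|H(z/t)-H(z/s)\|\\&\le2M(t-s)\|z/t\|\le2MR(t-s).\end{aligned}\tag{2}$$

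If $m(x)\le m(x')$, we can compare $\widehat H(x)$ and $\widehat H(x')$ through the point $(\pi x,m(x'))\in\Gamma$. This gives

$$\operatorname{Lip}\widehat H\le M(\|\pi\|+2R\ell).\tag{3}$$

Now let $f$ control $F$, with $F$ and $f$ both $L$-Lipschitz and $f(0)=0$. For $y^*\in B_{Y^*}$, the function $u=y^*\circ F+f$ is convex and $2L$-Lipschitz, and $u(0)=0$. Therefore $\widetilde u(z,t)+4LRt$ is convex on $\Gamma$, and by (2) it is nondecreasing in $t$. By (F6),
$$\widetilde u(\pi x,m(x))+4LRm(x)=y^*(\widehat F(x))+\widehat f(x)+4LRm(x)$$
is convex in $x$. Thus $\widehat f+4LRm$ controls $\widehat F$. Applying (3) to $F$ and $f$ gives the estimate. ∎

**Proof of Theorem B(a).** The Minkowski functional $\mu$ of $C$ is convex and $1/r$-Lipschitz. Put $m=\max\{1,\mu\}$ and
$$\widehat F(x)=F(0)+m(x)\big(F(x/m(x))-F(0)\big).$$
This is linear in $F$ and equals $F$ on $C$. Apply Lemma 1 to $F-F(0)$, with $\pi$ the identity. ∎

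**Proof of Theorem A(a).** The implication (i)⇒(ii) is trivial. For (ii)⇒(iii), apply (F1) to the extended control function.

Assume (iii). Translate so that $0\in C^\circ$, and subtract a constant so that $F(0)=0$. After discarding finitely many $D_n$ and intersecting the others with growing open balls, we may assume that each $D_n$ is bounded and that $rB_X\subset D_1$ for some $r>0$.

By (F2), applied in $E$, we have $[F]_{C^\circ\cap D_n}<\infty$. The set $C^\circ\cap D_n$ is dense in $K_n=\overline C\cap D_n$. Hence $F$ extends continuously to $\overline C\cap A=\bigcup_nK_n$. Indeed, there is nothing to do if $C$ is closed. Otherwise $Y$ is complete, and the unique Lipschitz extensions to the sets $K_n$ agree with one another and with $F$. The Lipschitz control functions also extend by continuity, and (1) passes to the limit. Thus $[F]_{K_n}<\infty$ for all $n$.

Let $\pi$ be a bounded projection onto $E$, and let $\mu$ be the Minkowski functional of $C$ in $E$. Define
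$$m(x)=\max\Big\{\mu(\pi x),\ 1+\frac{\|x-\pi x\|}{r}\Big\}.$$
This function is convex and Lipschitz on $X$, and equals $1$ on $C$.

Let $x\in D_n$ and $s=\|x-\pi x\|/r$. Then
$$\pi x\in x+srB_X\subset D_n+sD_n=(1+s)D_n\subset m(x)D_n .$$
Also $\mu(\pi x/m(x))\le1$. Hence $\pi x/m(x)\in K_n$.

Consequently $\widehat F(x)=m(x)F(\pi x/m(x))$ is defined on $A$ and extends $F$. Lemma 1 gives $[\widehat F]_{D_n}<\infty$ for every $n$, so $\widehat F$ is d.c. by (F1). ∎

**Proof of Theorem D.** Necessity follows from (F1). For sufficiency, we may assume that $Y=\mathbb R$ and that $(D_n)$ is as in (F5). Let $\mathcal D$ be the class of differences of two Lipschitz convex functions on the ambient space.

On $C\cap D_{n+1}$, write $F=(F+f)-f$ with $f$ a Lipschitz control function. By (F4), some $F_n\in\mathcal D$ agrees with $F$ there. Put $\beta_0=0$ and
$$\beta_n=\max\{0,\,1-\operatorname{dist}(\cdot,D_n)/\varepsilon_n\}\in\mathcal D,\qquad \widehat F=\sum_{n\ge1}(\beta_n-\beta_{n-1})F_n\quad\text{on }A.$$
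On $D_k$, only the coefficients with $n\le k$ can be nonzero, and they sum to $1$. The $n$th coefficient vanishes outside $D_{n+1}$. Hence $\widehat F=F$ on $C$.

On a bounded convex set, differences of Lipschitz convex functions form an algebra. To see this, add constants to make the convex functions $u,v$ nonnegative, and use $2uv=(u+v)^2-u^2-v^2$. Thus $[\widehat F]_{D_k}<\infty$ for all $k$, and (F1) applies. ∎

## 4. Linearizing a d.c. extension

The following argument adapts the proof of the Hahn–Banach theorem by minimal sublinear maps. Related arguments for operators into ordered spaces are due to Fel'dman [Fe] and Borwein [Bo].

**Lemma 2.** *Let $E$ be a subspace of a normed space $X$, let $Y$ be a Banach space, and let $T:E\to Y$ be linear. Let $U\subset X$ be an open ball centred at $0$. Suppose that $G:U\to Y$ satisfies $[G]_U<\Lambda<\infty$ and agrees with $T$ on a neighbourhood of $0$ in $E$. Then $T$ has a linear extension $X\to Y$ of norm at most $\Lambda$.*

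*Proof.* Order $Z=Y\oplus_\infty\mathbb R$ by
$$(y,s)\le(y',s')\iff\|y'-y\|\le s'-s.$$
This order is closed. Every norm-bounded decreasing net converges in norm, because its real coordinates converge and $Y$ is complete.

Let $\mathcal S$ be the set of $\Lambda$-Lipschitz, positively homogeneous, subadditive maps $X\to Z$ whose first coordinate extends $T$.

Choose a $\Lambda$-Lipschitz control function $g$ for $G$ with $g(0)=0$. By (1), $H=(G,g)$ is convex for our order. Hence $H(tx)/t$ decreases as $t\downarrow0$, and its limit defines a member of $\mathcal S$. Every chain in $\mathcal S$ has a lower bound, namely its pointwise decreasing limit. By Zorn's lemma, $\mathcal S$ has a minimal element $S$.

For $z\in X$, put
$$S_z(x)=\lim_{t\to\infty}\big(S(x+tz)-tS(z)\big).$$
The expression decreases in $t\geq 0$ and has norm at most $\Lambda\|x\|$, so the limit exists. The map $S_z$ is $\Lambda$-Lipschitz, positively homogeneous and subadditive. It satisfies $S_z\le S$ and $S_z(x+z)=S_z(x)+S(z)$. Therefore, whenever the first coordinate of $S_z$ extends $T$, minimality gives $S_z=S$, and so

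$$S(x+z)=S(x)+S(z)\qquad(x\in X).\tag{4}$$

This applies to every $z\in E$, since $T$ is linear. Now let $z\in X$ be arbitrary. The case just proved gives $S(v+tz)=S(v)+tS(z)$ for $v\in E$ and $t\ge0$. Thus $S_z=S$ on $E$, and (4) holds for this $z$ too. So $S$ is linear, and its first coordinate is the required extension. ∎

**Proof of Theorem A(b).** The zero function controls $F$, so (ii) and (iii) hold. After translating and subtracting a constant, we may assume that $0\in C^\circ$ and $F(x)=x$. A d.c. extension $G:A\to E$ would satisfy $[G]_U<\infty$ on a ball $U$ about $0$, by (F1). Lemma 2 would then give a bounded projection of $X$ onto $E$. ∎

In particular, a closed subspace of a Banach space is a d.c. retract if and only if it is complemented.

## 5. The lower bound

Let $B_n$ be the unit ball of $\ell_2^n$, whose norm is denoted by $|\cdot|$. Write $y=y^+-y^-$ for the coordinatewise decomposition into positive and negative parts. For $0<r\le1$, put
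$$B_n^+=\{y\in B_n:y^-=0\},\qquad C_{n,r}=\{y\in B_n:|y^-|\le r\}.$$
The set $C_{n,r}$ is closed and convex, and contains $B_n^+$ and $rB_n$.

Let $\mathcal A_n$ be the space of restrictions to $B_n$ of $C^\infty$ functions on $\mathbb R^n$, with the norm
$$\|\varphi\|=\max_{k=0,1,2}\ \sup_{y\in B_n}\|D^k\varphi(y)\|,$$
where derivatives carry their operator norms. Let $\delta:B_n\to\mathcal A_n^*$ be the evaluation map, $\langle\delta(y),\varphi\rangle=\varphi(y)$.

Clearly $\|\delta(y)\|\le1$ and $\delta$ is $1$-Lipschitz. If $\|\varphi\|\le1$, both functions $\frac12|y|^2\pm\varphi(y)$ are convex. Taking the supremum over such $\varphi$ shows that (1) holds for $\delta$ with $f=\frac12|\cdot|^2$. Thus $[\delta]_{B_n}\le1$.

Let $Y_{n,r}$ be the closed linear span of $\delta(C_{n,r})$. Every element of this Banach space annihilates the functions that vanish on $C_{n,r}$.

**Proposition 3.** *There is an absolute constant $c>0$ with the following property. For each $0<r\le1/20$ and all sufficiently large $n$, every mapping $G:B_n\to Y_{n,r}$ that agrees with $\delta$ on $B_n^+$ satisfies $[G]_{B_n}\ge c/r$.*

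*Proof.* Fix $\rho,\theta\in C^\infty(\mathbb R)$, bounded together with each of their derivatives, such that
$$\rho=0\text{ on }(-\infty,\tfrac12],\qquad\rho=1\text{ on }[\tfrac34,\infty),\qquad\theta(t)=1/t\text{ for }t\ge\tfrac14.$$
There is a constant $c_0$, independent of $n$, such that $\|\rho(\langle a,\cdot\rangle)\|\le c_0$ whenever $|a|\le4$. Put $c=1/(12c_0)$.

Suppose that $[G]_{B_n}<c/r$. Then $G$ is $c/r$-Lipschitz and has a $c/r$-Lipschitz control function $g$. Since $G(0)=\delta(0)$, we have $\|G(y)\|\le1+c/r$ on $B_n$. All $O(\cdot)$ and $o(1)$ bounds below depend only on $r$, and not on $G$ or on the random outcome. We will estimate one expectation in two incompatible ways.

**Step 1: a random point and a random test function.** Put $p=25r^2\le1/16$ and $q=(1-p)/2$. Let $\xi_1,\dots,\xi_n$ be independent random variables taking the values $-1,0,1$ with probabilities $p,q,q$, respectively. Define
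$$\omega(-1)=1/p,\qquad\omega(0)=-2/q,\qquad\omega(1)=1/q.$$
For every function $u$ on $\{-1,0,1\}$,

$$\mathbb E\,\omega(\xi_j)u(\xi_j)=u(-1)-2u(0)+u(1).\tag{5}$$

Define random vectors $x\in B_n$ and $w\in\mathbb R^n$ by
$$x_j=\xi_j/\sqrt n,\qquad w_j=\omega(\xi_j)/\sqrt n.$$
Split $w=a+b$, where $a_j=w_j\mathbf 1_{\{\xi_j\ge0\}}$ and $b_j=w_j\mathbf 1_{\{\xi_j=-1\}}\ge0$. Put
$$\chi(y)=\rho(\langle a,y\rangle),\qquad\varphi(y)=\chi(y)\,\theta(\langle w,y\rangle),\qquad\psi(y)=\langle w,y\rangle\,\varphi(y).$$
Since $|a_j|\le|w_j|=O(n^{-1/2})$, we have $|a|,|w|=O(1)$. The chain rule gives

$$\|\varphi\|=O(1),\qquad\|\psi\|=O(1),\qquad\|\partial_j\varphi\|=O(n^{-1/2}).\tag{6}$$

We estimate $I=\mathbb E\langle G(x),\psi\rangle$.

**Step 2: $I\ge\frac12-o(1)$.** By the law of large numbers, the following limits hold in probability:
$$|a|^2\to5/q<16,\qquad r|b|\to1/5,\qquad|x^-|\to5r,\qquad\langle a,x^+\rangle\to1.$$
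Hence, with probability $1-o(1)$,

$$|a|\le4,\qquad r|b|\le\tfrac14,\qquad|x^-|\le6r,\qquad\langle a,x^+\rangle\ge\tfrac34.\tag{7}$$

Assume (7). If $y\in C_{n,r}$ and $\chi(y)\ne0$, then
$$\langle w,y\rangle\ge\langle a,y\rangle-|b||y^-|\ge\tfrac12-\tfrac14=\tfrac14.$$
It follows that $\psi=\chi$ on $C_{n,r}$. Since $G(x)\in Y_{n,r}$ and $G(x^+)=\delta(x^+)$,
$$\langle G(x),\psi\rangle=\langle G(x),\chi\rangle\ge\chi(x^+)-\frac cr\,|x^-|\,\|\chi\|\ge1-6cc_0=\tfrac12 .$$
The outcomes for which (7) fails contribute $o(1)$ to $I$, by (6) and the boundedness of $G$.

**Step 3: $I=O(n^{-1/2})$.** Let $(e_j)$ be the standard basis, and put
$$\zeta_j(y)=y_j\,\varphi(y-y_je_j),\qquad\eta_j(y)=w_j\int_0^1(\partial_j\varphi)(y-ty_je_j)\,dt.$$
The fundamental theorem of calculus gives

$$\psi=\sum_jw_j\zeta_j+\eta,\qquad\text{where }\ \eta(y)=\sum_jy_j^2\,\eta_j(y).\tag{8}$$

The linear maps $y\mapsto y-ty_je_j$, $0\le t\le1$, are contractions. Thus (6) gives $\|\zeta_j\|=O(1)$ and $\|\eta_j\|=O(1/n)$. For $y,h\in B_n$,
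$$|D^2\eta(y)(h,h)|\le\sum_j\big(2h_j^2+4|y_jh_j|+y_j^2\big)\|\eta_j\|\le7\max_j\|\eta_j\|.$$
Likewise, $|\eta(y)|$ and $|D\eta(y)h|$ are at most $3\max_j\|\eta_j\|$. Hence $\|\eta\|=O(1/n)$, and $\eta$ contributes $O(1/n)$ to $I$.

For the other terms, let $x^{j,s}\in B_n$ be $x$ with its $j$th coordinate replaced by $s/\sqrt n$. Write
$$\Delta_jG=G(x^{j,-1})-2G(x^{j,0})+G(x^{j,1}),$$
and define $\Delta_jg$ in the same way. By (1), $\|\Delta_jG\|\le\Delta_jg$.

The function $\zeta_j$ does not involve $a_j$ or $w_j$, so it does not depend on $\xi_j$. Conditioning on the other variables and using (5), we obtain

$$\big|\mathbb E\,w_j\langle G(x),\zeta_j\rangle\big|=n^{-1/2}\big|\mathbb E\langle\Delta_jG,\zeta_j\rangle\big|\le O(n^{-1/2})\,\mathbb E\,\Delta_jg.\tag{9}$$

By (F4), we may choose a subgradient $\gamma(y)$ of $g$ at each $y\in B_n$, with $|\gamma(y)|\le c/r$. Then
$$\Delta_jg\le n^{-1/2}\big(\gamma_j(x^{j,1})-\gamma_j(x^{j,-1})\big).$$
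By (5), applied to $u(s)=s\,\gamma_j(x^{j,s})$, the right-hand side has expectation $\mathbb E\,w_j\xi_j\gamma_j(x)$. Therefore
$$\sum_j\mathbb E\,\Delta_jg\le\mathbb E\,|w|\,|\gamma(x)|=O(1).$$
Together with (8) and (9), this gives $I=O(n^{-1/2})$.

Steps 2 and 3 contradict each other once $n$ exceeds a bound depending only on $r$. ∎

**Proof of Theorem B(b).** By scaling, assume $R=1$. By theorems of Figiel and Tomczak-Jaegermann [FT] and Pisier [Pi], an infinite-dimensional space of nontrivial type contains uniformly complemented copies of $\ell_2^n$. That is, there is $\kappa\ge1$ such that for every $n$ there are linear maps $J:\ell_2^n\to X$ and $Q:X\to\ell_2^n$ with
$$QJ=\mathrm{id},\qquad\|J\|\le1,\qquad\|Q\|\le\kappa.$$
For Hilbert space this is trivial, with $\kappa=1$.

Suppose that $\kappa r\le1/20$. Choose $n$ from Proposition 3 for the parameter $\kappa r$, and put
$$C=B_X\cap Q^{-1}(C_{n,\kappa r}),\qquad Y=Y_{n,\kappa r},\qquad F=\kappa^{-1}\,\delta\circ Q|_C .$$
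Then $rB_X\subset C\subset B_X$, $J(B_n^+)\subset C$, and $[F]_C\le1$. For any extension $\widehat F$, the proposition applies to $G=\kappa\,\widehat F\circ J|_{B_n}$. It gives $\kappa[\widehat F]_X\ge c/(\kappa r)$.

If $\kappa r>1/20$, take $C=B_X$ and let $F$ be the inclusion into $X$. Every extension satisfies $[\widehat F]_X\ge1$. Thus $c_X=\min\{c/\kappa^2,\,1/(20\kappa)\}$ works in both cases. ∎

## 6. Arbitrary closed convex sets

**Proof of Theorem C(b).** By (F1), it suffices to rule out mappings $\widehat F$ on an open ball $U$ about $0$ that agree with $F$ on $K\cap U$ and satisfy $[\widehat F]_U<\Lambda$ for some finite $\Lambda$.

*Case 1: $X$ is isomorphic to a Hilbert space.* The assertion is invariant under renorming, so assume that $X$ is a Hilbert space. For $k\ge1$, choose $r_k\le1/20$ with $c/r_k\ge4^k$, and then choose $n_k$ by Proposition 3. Identify the spaces $\ell_2^{n_k}$ with mutually orthogonal subspaces of $X$. Put
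$$K=\Big\{\sum_kx_k:\ x_k\in2^{-k}B_{n_k}^+\Big\},\qquad Y=\Big(\bigoplus_kY_{n_k,r_k}\Big)_{c_0},$$
$$F\Big(\sum_kx_k\Big)=\big(4^{-k}\delta(2^kx_k)\big)_k.$$
The set $K\subset B_X$ is compact and convex. Each coordinate of $F$ is $1$-Lipschitz and is controlled by $\frac12\|x\|^2$. By (1), $[F]_K\le1$.

Suppose that $\widehat F$ exists, with coordinates $\widehat F_k$. For large $k$, the mapping $G_k(y)=4^k\widehat F_k(2^{-k}y)$ is defined on $B_{n_k}$ and agrees with $\delta$ on $B_{n_k}^+$. Proposition 3 gives
$$4^k\le[G_k]_{B_{n_k}}\le2^k\Lambda,$$
which is impossible for large $k$.

*Case 2: $X$ is not isomorphic to a Hilbert space.* We use the Lindenstrauss–Tzafriri theorem [LT] in the following form: if all finite-dimensional subspaces of a Banach space are ranges of uniformly bounded projections, then the space is isomorphic to a Hilbert space.

No closed finite-codimensional subspace of $X$ is isomorphic to a Hilbert space. We can therefore choose, inductively, closed finite-codimensional subspaces $X=X_1\supset X_2\supset\cdots$ and finite-dimensional subspaces $E_k\subset X_k$ such that:

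- every projection of $X_k$ onto $E_k$ has norm greater than $k$;
- $\|u\|\le2\|u+v\|$ for $u\in E_1+\dots+E_k$ and $v\in X_{k+1}$.

The second condition is obtained by Mazur's construction: intersect $X_k$ with the kernels of finitely many norm-one functionals that norm $E_1+\dots+E_k$ within a factor $2$.

Let $Y$ be the closed span of the spaces $E_k$. By the second condition, the coordinate projections $P_k:Y\to E_k$ are well defined and have norm at most $4$. Put
$$K=\Big\{\sum_kx_k:\ x_k\in2^{-k}B_{E_k}\Big\},$$
and let $F:K\to Y$ be the inclusion. Then $K$ is compact and convex, and $[F]_K\le1$.

If $\widehat F$ existed, $P_k\circ\widehat F$ would be the identity near $0$ in $E_k$, with $[P_k\circ\widehat F]_U<4\Lambda$. Lemma 2 would give a projection of $X$ onto $E_k$ of norm at most $4\Lambda$. This is impossible for $k\ge4\Lambda$. ∎

**Proof of Theorem C(a).** We construct a $9n$-Lipschitz retraction $P:X\to C$ with a $15n$-Lipschitz control function. By (F3), the operator $F\mapsto F\circ P$ then has the required bound $9n+2\cdot15n=39n$.

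The construction applies a Steiner-type selector (see [PY]) to intersections of $C$ with balls. This device is familiar from Lipschitz selection theory [AF, Chapter 9]. The additional point here is the control function.

Put $d(x)=\operatorname{dist}(x,C)$, and let $K(x,t)=C\cap(x+tB_X)$ for $t\ge2d(x)$. We claim that

$$K(x,t')\subset K(x,t)+3(t'-t)B_X\qquad(t'>t\ge2d(x)).\tag{10}$$

Write $d=d(x)$, choose $z\in C$ with $\|z-x\|=d$, and let $y\in K(x,t')$. The point $z+\frac{t-d}{t'-d}(y-z)$ belongs to $K(x,t)$. Its distance from $y$ is at most $(t'-t)\frac{t'+d}{t'-d}\le3(t'-t)$. This proves (10).

Let $K_x=K(x,2d(x))$. By (10),
$$K_{x'}\subset K\big(x,\,2d(x)+3\|x-x'\|\big)\subset K_x+9\|x-x'\|B_X.$$
Thus, for $u\in X^*$ of norm one, $h_u(x)=\max_{K_x}u$ is $9$-Lipschitz.

The set-valued map $(x,t)\mapsto K(x,t)$ has convex graph. Hence $3t-\max_{K(x,t)}u$ is convex on $\{t\ge2d(x)\}$, and by (10) it is nondecreasing in $t$. By (F6), the function $q_u=6d-h_u$ is convex. It is also $15$-Lipschitz.

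Fix dual Euclidean coordinates on $X$ and $X^*$. Let $V$ be the volume of $W=B_{X^*}$, let $\sigma$ be surface measure on $\partial W$, and let $\nu(u)\in X$ be the Euclidean outer unit normal, defined almost everywhere. We have $\|\nu(u)\|_X=\max_{v\in W}\langle v,\nu(u)\rangle=\langle u,\nu(u)\rangle$. The divergence theorem therefore gives

$$\int_{\partial W}\nu\,d\sigma=0,\qquad\frac1V\int_{\partial W}\|\nu\|_X\,d\sigma=n.\tag{11}$$

Define
$$P(x)=\frac1V\int_{\partial W}h_u(x)\,\nu(u)\,d\sigma(u)=-\frac1V\int_{\partial W}q_u(x)\,\nu(u)\,d\sigma(u).$$
By the divergence theorem again, $P(x)$ is the average over $W$ of the gradient of the support function of $K_x$. That gradient lies in $K_x$ wherever it exists. So $P(x)\in K_x\subset C$, and $P(x)=x$ for $x\in C$.

By (11), the first formula shows that $P$ is $9n$-Lipschitz. The second shows that $P$ is controlled by the $15n$-Lipschitz function
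$$x\mapsto\frac1V\int_{\partial W}q_u(x)\,\|\nu(u)\|_X\,d\sigma(u).\qquad∎$$

**Remaining questions.** I do not know the optimal order of growth in $n$ in Theorem C(a), or whether the target spaces in Theorems B(b) and C(b) can be taken to be Hilbert spaces.

## References

[AF] J.-P. Aubin and H. Frankowska, *Set-Valued Analysis*, Birkhäuser, 1990.

[Bo] J. M. Borwein, Subgradients of convex operators, *Math. Operationsforsch. Statist. Ser. Optim.* 15 (1984), 179–191.

[Co] P. L. Combettes, Perspective functions: properties, constructions, and examples, arXiv:1610.01552.

[DV] C. A. De Bernardi and L. Veselý, Extendability of quasiconvex functions in finite-dimensional normed spaces, arXiv:2603.05206.

[Fe] M. M. Fel'dman, Sufficient conditions for the existence of supporting operators to sublinear mappings (Russian), *Sibirsk. Mat. Zh.* 16 (1975), 132–138.

[FT] T. Figiel and N. Tomczak-Jaegermann, Projections onto Hilbertian subspaces of Banach spaces, *Israel J. Math.* 33 (1979), 155–171.

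[H] P. Hartman, On functions representable as a difference of convex functions, *Pacific J. Math.* 9 (1959), 707–713.

[LT] J. Lindenstrauss and L. Tzafriri, On the complemented subspaces problem, *Israel J. Math.* 9 (1971), 263–269.

[Pi] G. Pisier, Holomorphic semi-groups and the geometry of Banach spaces, *Ann. of Math.* 115 (1982), 375–392.

[PY] K. Przesławski and D. Yost, Continuity properties of selectors and Michael's theorem, *Michigan Math. J.* 36 (1989), 113–134.

[VZ1] L. Veselý and L. Zajíček, Delta-convex mappings between Banach spaces and applications, *Dissertationes Math.* 289 (1989).

[VZ2] L. Veselý and L. Zajíček, On compositions of d.c. functions and mappings, *J. Convex Anal.* 16 (2009); arXiv:0706.0624.

[VZ3] L. Veselý and L. Zajíček, On extensions of d.c. functions and convex functions, *J. Convex Anal.* 17 (2010), 427–440; arXiv:0810.1433.
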